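# Computing modular sums without a covering lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heidari, Shirani and Pradhan used quasi group codes to obtain a rate region for distributed computation of a sum modulo a prime power. We give a short, self-contained proof that works for every modulus. The main observation is that the covering property needed by the encoders follows, by counting, from the success of the decoder. The proof therefore needs only one union bound over a random matrix. A separate final section also derives their two channel coding regions.

## 1. The theorem and what is new

Logarithms are base 2 and all alphabets are finite. Fix $m\ge2$. Let $\mathcal D$ be the set of positive divisors $d<m$ of $m$, and put $r=|\mathcal D|$. For $m=p^r$ we have $\mathcal D=\{1,p,\dots,p^{r-1}\}$. Write $[a]_d$ for $a \bmod d$.

Two encoders observe the two components of $n$ i.i.d. copies of $(X_1,X_2)\in\mathbb Z_m^2$. A decoder wants all $n$ copies of $Z=X_1+X_2$. A pair $(R_1,R_2)$ is *achievable* if, for every $\varepsilon>0$ and all large $n$, there is a deterministic code with error probability at most $\varepsilon$ in which encoder $i$ has at most $2^{n(R_i+\varepsilon)}$ messages.

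**Theorem 1.** Let $W_1,W_2\in\mathbb Z_m$ be conditionally independent given $Q$, and let $W=W_1+W_2$. For $d\in\mathcal D$ put
$$
g_d=H(W\mid [W]_d,Q),\qquad \Delta_d=\log(m/d)-H(Z\mid[Z]_d),
$$
and let $c^*=\min\{\Delta_d/g_d: g_d>0\}$. Then every pair satisfying
$$
R_i\ge\log m-c^*H(W_i\mid Q),\qquad i=1,2, \tag{1}
$$
is achievable.

Moreover, $|\mathcal Q|\le r$ suffices: every such pair is a convex combination of pairs satisfying (1) with $|\mathcal Q|\le r$.

If all $g_d$ vanish, then $H(W_i|Q)\le H(W|Q)=0$, and we set $c^*=0$.

For $m=p^r$ this is the main theorem of [1] (Theorem 1 there). The cardinality bound is proved in [1, Appendix D] for the supporting lines of the convex region. Our formulation includes that statement.

### Previous results

Körner and Marton [3] achieved $R_1=R_2=H(Z)$ for $m=2$, and their argument works for prime $m$. For $m=p^r$, group codes achieve
$$
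R_1=R_2=\max_{0\le s<r}\frac r{r-s}H(Z\mid[Z]_{p^s})
$$
[4, 5]. This is (1) with uniform $W_i$. The region (1) is due to Heidari and Pradhan [2] and to Heidari, Shirani and Pradhan [1].

The simplest proofs I know are those in [1, 2]; my comparison is with their arXiv texts. Both rely on a covering lemma for quasi group codes. The proof in [1] has three main parts.

1. A second-moment calculation over the subgroup chain proves the covering lemma, giving $r$ constraints for each encoder (Appendix C).
2. The encoders select indices that depend on the random generator matrix. The decoding analysis therefore tracks numbers of representations and the joint law of three codewords (Appendix D).
3. A conditional entropy inequality shows that $r-1$ of the covering constraints are redundant (Appendix D).

### What is new

The new step is Lemma 1. If $W_1+W_2$ can be decoded, the generator matrix must already be nearly injective on each user's index set. Each codebook is then large, and random translates of any large set cover most of the space. Choosing the first translate that works produces a uniform codeword, exactly independent of the sources.

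This removes parts 1 and 3. It reduces part 2 to a union bound in which the matrix is independent of everything else. No assumption on $m$ is needed. The only outside facts used are the law of large numbers, the size of a type class, and the fact that a polytope is the convex hull of its vertices.

The other ingredients are known. Unions of random translates of a quasi group code were used in [2]. Converting channel codes to source codes by covering goes back to Ahlswede and Dueck [7]. The first-hit rule is rejection sampling. Lemma 2 is the standard collision calculation for group codes [4, 5], and decoding with one test per subgroup appears in [6].

## 2. Two finite lemmas

**Lemma 1 (decoding implies covering).** Let $\mathbf X_1,\mathbf X_2\in\mathbb Z_m^n$ have any joint law, and let $\mathbf Z=\mathbf X_1+\mathbf X_2$. Fix a $k\times n$ matrix $G$ and nonempty sets $A_1,A_2\subseteq\mathbb Z_m^k$. Let $\mathbf W_i$ be uniform on $A_i$, with $\mathbf W_1$, $\mathbf W_2$ and $(\mathbf X_1,\mathbf X_2)$ independent.

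Suppose $\mathbf W=\mathbf W_1+\mathbf W_2$ can be decoded from $\mathbf Z+\mathbf WG$ with error probability at most $\delta\le1/2$. Then, for all positive integers $N_1,N_2$, there is a distributed code for $\mathbf Z$ with $N_i$ messages at encoder $i$ and error probability at most
$$
4\delta+\sum_{i=1}^2\exp\!\Big(-\frac{N_i|A_i|}{2m^n}\Big).
$$

*Proof.* Put $B_i=\{wG:w\in A_i\}$. Given $(\mathbf Z,\mathbf W_2)$, the decoder's input takes at most $|B_1|$ values, while its target is uniform on $|A_1|$ values. Hence $1-\delta\le |B_1|/|A_1|$. The same holds for user 2, so
$$
|B_i|\ge|A_i|/2. \tag{2}
$$

Let $T_{i,j}$, for $i=1,2$ and $j\ge1$, be independent uniform vectors in $\mathbb Z_m^n$, independent of the sources. Encoder $i$ finds the first $j=J_i$ with $T_{i,j}\in\mathbf X_i+B_i$ and sends $\min(J_i,N_i)$. By (2),
$$
\Pr(J_i>N_i)=(1-|B_i|/m^n)^{N_i}\le\exp\!\big(-N_i|A_i|/(2m^n)\big).
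$$

Put $U_i=T_{i,J_i}-\mathbf X_i$. Given the sources, $U_1$ and $U_2$ are independent and uniform on $B_1$ and $B_2$. Unless some $J_i>N_i$, the receiver knows
$$
T_{1,J_1}+T_{2,J_2}=\mathbf Z+U_1+U_2 .
$$
It applies the given decoder to this vector, obtains $\hat w$, and subtracts $\hat wG$ to estimate $\mathbf Z$.

With $\mathbf W_iG$ in place of $U_i$, this estimate would be wrong with probability at most $\delta$. By (2), every $b\in B_i$ satisfies
$$
\Pr(U_i=b)\le 2/|A_i|\le2\Pr(\mathbf W_iG=b).
$$
So with $U_1,U_2$ it is wrong with probability at most $4\delta$. Finally, fix tables $(T_{i,j})_{j\le N_i}$ whose error probability is at most the average. ∎

**Lemma 2 (collisions).** Suppose that, for each $d\in\mathcal D$, the sets $\mathcal W\subseteq\mathbb Z_m^k$ and $\mathcal Z\subseteq\mathbb Z_m^n$ have at most $\alpha_d$ and $\beta_d$ elements, respectively, in each residue class modulo $d$. Fix $(w,z)\in\mathcal W\times\mathcal Z$, and let $G$ be a uniform $k\times n$ matrix over $\mathbb Z_m$.

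The probability that another pair $(w',z')\in\mathcal W\times\mathcal Z$ satisfies $z'+w'G=z+wG$ is at most
$$
\sum_{d\in\mathcal D}(\alpha_d-1)\,\beta_d\,(d/m)^n .
$$

*Proof.* Such a pair has $w'\ne w$. Let $d\in\mathcal D$ be the greatest common divisor of $m$ and the entries of $w'-w$. The map $G\mapsto(w'-w)G$ is a homomorphism onto $(d\mathbb Z_m)^n$, so its value is uniform on that group. The equation therefore has probability $(d/m)^n$ if $z'\equiv z\pmod d$, and probability zero otherwise. For each $d$, there are at most $\alpha_d-1$ choices of $w'$ and $\beta_d$ relevant choices of $z'$. ∎

## 3. Proof of Theorem 1

If $c^*=0$, send the sources uncompressed. Otherwise fix $\varepsilon\in(0,1)$ and choose $0<c<c^*$ with $(c^*-c)\log m<\varepsilon/2$. Then choose $\eta>0$ such that
$$
(1+\eta)\big(cg_d+H(Z\mid[Z]_d)\big)<\log(m/d)\qquad\text{whenever }g_d>0. \tag{3}
$$
Put $k=\lfloor cn\rfloor$. Let $(\mathbf Q,\mathbf W_1,\mathbf W_2)$ consist of $k$ i.i.d. copies of $(Q,W_1,W_2)$, and let $G$ be a uniform $k\times n$ matrix. Take this block, the matrix and the source pair to be independent.

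**Step 1: decode.** For $\ell$ i.i.d. copies $(\mathbf U,\mathbf S)$ of any pair $(U,S)$ with $U\in\mathbb Z_m$, define the list
$$
\mathcal L(U|\mathbf S)=\Big\{u\in\mathbb Z_m^\ell:\ \prod_{j=1}^\ell P_{U|[U]_d,S}\big(u_j\mid[u_j]_d,S_j\big)\ge2^{-(1+\eta)\ell H(U|[U]_d,S)}\ \ \forall d\in\mathcal D\Big\}.
$$
Conditional probabilities given null events are taken to be zero. The list has two properties.

- It contains $\mathbf U$ with probability tending to one, by the law of large numbers. If one of the entropies is zero, the corresponding product equals 1 almost surely.
- It has at most $2^{(1+\eta)\ell H(U|[U]_d,S)}$ elements in each residue class modulo $d$, because the products sum to at most 1 over that class.

A decoder knowing $(G,\mathbf Q)$ and $\mathbf Z+\mathbf WG$ looks for the unique consistent pair in $\mathcal L(W|\mathbf Q)\times\mathcal L(Z)$. The lists and the true pair are independent of $G$. By Lemma 2, the error probability is at most
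$$
o(1)+\sum_{d\in\mathcal D}\big(2^{(1+\eta)kg_d}-1\big)\,2^{(1+\eta)nH(Z|[Z]_d)}\,(d/m)^n .
$$
Terms with $g_d=0$ vanish, and the others tend to zero by (3).

**Step 2: fix the matrix and the types.** Let $\tau_i$ be the joint type (empirical distribution) of $(\mathbf Q,\mathbf W_i)$. Condition on $(G,\mathbf Q,\tau_1,\tau_2)$. The source law is unchanged, and $\mathbf W_1$, $\mathbf W_2$ and the source pair remain independent.

Each $\mathbf W_i$ is now uniform on the set $A_i$ of sequences having joint type $\tau_i$ with $\mathbf Q$. The standard multinomial estimate [8, Chapter 2] is
$$
|A_i|\ge(k+1)^{-m|\mathcal Q|}\,2^{kH_{\tau_i}(W_i|Q)},
$$
where the entropy is computed under $\tau_i$.

With probability tending to one, both of the following hold:

- $|A_i|\ge2^{n(c^*H(W_i|Q)-\varepsilon/2)}$ for $i=1,2$, by the law of large numbers and the choice of $c$;
- the conditional decoding error is at most $\varepsilon/8$, by Step 1 and Markov's inequality.

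Fix one such value of $(G,\mathbf Q,\tau_1,\tau_2)$.

**Step 3: apply Lemma 1.** Since $c^*H(W_i|Q)\le c^*g_1\le\log m$, the rates in (1) are nonnegative. Take $N_i=\lfloor2^{n(R_i+\varepsilon)}\rfloor$. Then
$$
N_i|A_i|/m^n\ge2^{n\varepsilon/2-1}\longrightarrow\infty .
$$
Lemma 1 gives a code with error at most $\varepsilon/2+o(1)$. This proves achievability.

**The cardinality bound.** Write $g_d(q)=H(W\mid[W]_d,Q=q)$ and $h_i(q)=H(W_i\mid Q=q)$. Discard letters with $g_1(q)=0$; they contribute nothing, since $h_i(q)\le g_1(q)$. Consider
$$
\Pi=\Big\{x\ge0:\ \sum_qx_qg_d(q)\le\Delta_d\ \ \forall d\in\mathcal D\Big\},\qquad \rho_i(x)=\log m-\sum_qx_qh_i(q).
$$
The constraint for $d=1$ makes $\Pi$ bounded. It contains $x=c^*P_Q$, where the affine map $\rho=(\rho_1,\rho_2)$ equals the right side of (1).

This point is a convex combination of vertices of $\Pi$. Each vertex has at most $r$ nonzero coordinates, since there are only $r$ constraints besides nonnegativity. Write a nonzero vertex as $x=c'P_{Q'}$, with $P_{Q'}$ a probability distribution. The constraints say that $c'$ is at most the value of $c^*$ for $Q'$, so $\rho(x)$ satisfies (1) for $Q'$. The zero vertex gives $(\log m,\log m)$, which always satisfies (1). Any excess of $(R_1,R_2)$ over the right side of (1) can be added to each of these pairs. ∎

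*Remark.* Without convex combinations, the same argument gives $|\mathcal Q|\le r+1$: add the constraint $\rho_2(x)\le R_2$ and take a vertex minimizing $\rho_1$.

## 4. Supplement: the two channel coding regions

The proof of Theorem 1 is complete and does not use this section. Here we derive the rate regions of Theorems 2 and 3 of [1]. Shaping the channel inputs does require a second-moment estimate. We use the leftover-hash argument [9] and the change of distribution of Yassaee, Aref and Gohari [10].

Consider a memoryless channel $P_{Y|X_1X_2S_1S_2}$ with independent i.i.d. states. Encoder $i$ knows its state sequence in advance and has a finite cost function $\kappa_i(x_i,s_i)$. Choose a joint law
$$
P_Q\prod_{i=1}^2\big(P_{S_i}P_{W_i|Q}P_{V_i|Q}P_{Z_iX_i|QS_i}\big)\,P_{Y|X_1X_2S_1S_2},
$$
with $W_i,V_i,Z_i\in\mathbb Z_m$. Let $W,V,Z$ denote the sums over the two users. Suppose $c>0$ satisfies
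$$
cH([W_i]_d\mid Q)+H([Z_i]_d\mid Q,S_i)>\log d\qquad(i=1,2;\ \ d\mid m,\ d>1). \tag{4}
$$

**Theorem 2.** Assume (4), and let the messages be independent and uniform.

**(a)** Both messages can be decoded reliably, at expected costs at most $\mathbb E\kappa_i(X_i,S_i)+o(1)$, whenever
$$
R_1+R_2<\log m-H(Z\mid Y,Q)-cH(W\mid Q).
$$

**(b)** Suppose there are no states, $X_i=Z_i$, and $b>0$ satisfies
$$
bH(V\mid[V]_d,Q)+cH(W\mid[W]_d,Q)+H(Z\mid[Z]_d,Y,Q)<\log(m/d)\qquad(d\in\mathcal D).
$$
Then there are injective encoders of rates at least $bH(V_i|Q)-o(1)$ for which the sum of the codewords can be decoded reliably.

To recover the formulas of [1], let $c$ decrease to its infimum in (4). Part (a) gives the region of Theorem 3 there, whose $V_i$ is our $W_i$. In part (b), take $X_i$ independent of $Q$ and let $b$ increase to its supremum. This gives the region of Theorem 2 there, with $0\le s<r$ as in its proof. Both identifications hold whenever those formulas contain no $0/0$.

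**Lemma 3 (smoothing).** Let $(\mathbf W,\mathbf Q)$ be $k=\lfloor cn\rfloor$ i.i.d. copies of any pair $(W,Q)$, and let $(\mathbf Z,\mathbf S)$ be $n$ i.i.d. copies of any pair $(Z,S)$, where $W,Z\in\mathbb Z_m$. Let $G$ be a uniform $k\times n$ matrix, and take these three objects to be independent. Suppose
$$
cH([W]_d|Q)+H([Z]_d|S)>\log d\qquad(d\mid m,\ d>1).
$$
Then the conditional law of $\mathbf Z+\mathbf WG$ given $(G,\mathbf Q,\mathbf S)$ has expected $\ell^1$ distance $o(1)$ from uniform.

*Proof.* Fix a small $\gamma>0$ and condition on $(\mathbf Q,\mathbf S)$. Put
$$
u_d=2^{-k(H([W]_d|Q)-\gamma)},\qquad v_d=2^{-n(H([Z]_d|S)-\gamma)}.
$$
From the conditional law of $\mathbf W$, delete every point whose class modulo some divisor $d>1$ has probability above $u_d$. Call the remaining measure $\mu$. Define $\nu$ from $\mathbf Z$ in the same way, using $v_d$. The total mass $\theta$ of $\mu\otimes\nu$ satisfies $\mathbb E\theta\to1$, by the law of large numbers.

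Let $\pi$ be the image of $\mu\otimes\nu$ under $(w,z)\mapsto z+wG$. The collision probability computed in Lemma 2 also holds for $w'=w$, with $d=m$. Hence
$$
m^n\,\mathbb E_G\sum_y\pi(y)^2
\le\sum_{d\mid m}d^n\sum_{\substack{w\equiv w'\ (d)\\ z\equiv z'\ (d)}}\mu(w)\mu(w')\nu(z)\nu(z')
\le\theta^2+\xi_n,
$$
where $\xi_n=\sum_{d\mid m,\,d>1}d^nu_dv_d$ tends to zero for small $\gamma$. By Cauchy–Schwarz,
$$
\mathbb E_G\sum_y|\pi(y)-\theta m^{-n}|\le\sqrt{\xi_n}.
$$
Restoring the deleted mass, and replacing $\theta$ by 1, adds at most $2(1-\theta)$. Now average over $(\mathbf Q,\mathbf S)$. ∎

*Proof of Theorem 2.* We first analyse an ideal experiment and then turn it into a code.

**The experiment.** Draw the following independently:

- an i.i.d. block of length $n$ consisting of $\mathbf Q$, $\mathbf Y$ and both users' $(\mathbf S_i,\mathbf Z_i,\mathbf X_i)$;
- an i.i.d. block $(\mathbf Q',\mathbf W_1,\mathbf W_2)$ of length $\lfloor cn\rfloor$;
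- a uniform matrix $G$.

Independently of these, choose messages $M_i$ and, independently of the messages, uniform matrices $G_i$ as follows.

- In (a), the $M_i$ are independent and uniform on $\{0,1\}^{\lceil nR_i\rceil}$, and $G_1,G_2$ are independent.
- In (b), draw an i.i.d. block $(\mathbf Q'',\mathbf V_1,\mathbf V_2)$ of length $\lfloor bn\rfloor$, put $M_i=\mathbf V_i$, and take $G_1=G_2$.

Let $F$ collect all the matrices and $Q$-sequences, and put
$$
T_i=\mathbf Z_i+\mathbf W_iG+M_iG_i .
$$
The receiver knows $(F,T_1,T_2,\mathbf Y)$. It uses the lists of Section 3 with $\eta$ small enough.

**Decoding in (a).** Let
$$
\Lambda=\{z+wG:\ z\in\mathcal L(Z|\mathbf Y,\mathbf Q),\ w\in\mathcal L(W|\mathbf Q')\}.
$$
The list bound for $d=1$ gives $|\Lambda|\le2^{(1+\eta)n(H(Z|Y,Q)+cH(W|Q))}$. The receiver seeks the unique message pair $(a_1,a_2)$ with
$$
T_1+T_2-a_1G_1-a_2G_2\in\Lambda.
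$$
The true pair passes with probability tending to one. For a wrong pair, some $M_i-a_i$ has an entry $\pm1$. The tested vector is then uniform over the choice of $G_i$, so it passes with probability $|\Lambda|/m^n$. A union bound gives error $o(1)$.

**Decoding in (b).** Here $T_1+T_2=\mathbf Z+\mathbf WG+\mathbf VG_1$. Apply Lemma 2 to the matrix obtained by stacking $G$ and $G_1$, with lists
$$
\mathcal L(W|\mathbf Q')\times\mathcal L(V|\mathbf Q'')\quad\text{and}\quad\mathcal L(Z|\mathbf Y,\mathbf Q).
$$
By the hypothesis on $b$, the receiver recovers $(\mathbf Z,\mathbf V)$ with error $o(1)$.

**From the experiment to a code.** The users are independent given $F$, so the relevant joint law factors as
$$
P_F\prod_{i=1}^2\big(P_{M_i|F}\,P_{\mathbf S_i}\,P_{T_i|FM_i\mathbf S_i}\,P_{\mathbf X_i|FM_i\mathbf S_iT_i}\big)\,P^n_{Y|X_1X_2S_1S_2}.
$$
Define kernels arbitrarily on null events. Replace each $P_{T_i|FM_i\mathbf S_i}$ by the uniform law. By (4) and Lemma 3, applied with $S=(Q,S_i)$, this changes the joint law by $o(1)$ in total variation.

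Now $(F,T_1,T_2)$ is shared randomness, and $P_{\mathbf X_i|FM_i\mathbf S_iT_i}$ is a randomized encoder. Realize each encoder using an independent seed. The decoding error is still $o(1)$.

In (a), also count it as an error if an empirical cost exceeds $\mathbb E\kappa_i+\varepsilon$. This event has probability $o(1)$ under both laws. The messages and states are independent of the shared randomness and the seeds, so we can fix the latter by averaging. Costs are bounded, so the expected costs are at most $\mathbb E\kappa_i+\varepsilon+o(1)$.

In (b), fix the shared randomness, the seeds and the joint types of $(\mathbf Q'',\mathbf V_i)$, as in Step 2. This gives deterministic encoders $f_i$ with independent uniform messages on sets $A_i$ of size at least $2^{n(bH(V_i|Q)-\varepsilon)}$. The error for $(\mathbf Z,\mathbf V)$ is some $\delta=o(1)$.

Write the channel output as a function of the inputs and an independent noise. Given $\mathbf V_2$ and the noise, the output takes at most $|f_1(A_1)|$ values. The count that proved (2) therefore gives $|f_1(A_1)|\ge|A_1|/2$, and likewise for user 2. Keep one message for each codeword. The encoders become injective, each loses at most one bit, and the error is at most $4\delta$.

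Since $\varepsilon>0$ was arbitrary, both parts follow. ∎
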